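\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dr}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\oRic}{\mathring{\mathrm{R}}\mathrm{ic}}
\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
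\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Weyl coefficients for the operator curl: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bracchi, Capoferri and Vassiliev recently computed the first six Weyl
coefficients of curl on a closed oriented Riemannian 3-manifold, the fifth
local one up to an unknown constant. We give a short proof of their theorem
which also determines that constant. Five coefficients are read off from
classical facts about the Hodge Laplacian. The sixth, which detects spectral
asymmetry, follows from the fifth: on a Heisenberg nilmanifold the spectrum of
curl is symmetric about $1/2$, apart from two arithmetic progressions, and this
forces the two coefficients to agree. We also recover the accompanying Weyl
laws with remainders $O(\lambda^2)$ and $o(\lambda^2)$.

\medskip
{\bf Keywords:} curl, Weyl coefficients, heat coefficients, spectral asymmetry,
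Heisenberg manifold.

\medskip
{\bf 2020 MSC classes:} primary 58J50; secondary 35P20, 58J28, 58J35.
\end{abstract}

\tableofcontents

\section{Statement of the problem and main results}
\label{sec:results}

The spectrum of $\curl$ on a closed 3-manifold is unbounded in both directions,
and its two halves need not match. B\"ar \cite{Baer} found the leading term of
the counting function of each half, and Capoferri and Vassiliev \cite{CV}
studied the asymmetry between them by means of pseudodifferential projections.
Recently Bracchi, Capoferri and Vassiliev \cite{BCV} computed six terms in the
asymptotics of the mollified counting functions, and showed that the two halves
first differ in the sixth.

The proof in \cite{BCV}, the only one known to us, has two long parts. The
first constructs and justifies a parametrix for $e^{-it\curl}$, which is
delicate because $\curl$ is not elliptic. The second extracts six terms from
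the spectrum of the Berger sphere by Euler--Maclaurin summation. In this paper
we give a proof that needs neither.

\medskip

Throughout, $(M,g)$ is a Riemannian 3-manifold which is closed, connected and
oriented. We write $\Riem$, $\Ric$ and $\Sc$ for its Riemann, Ricci and scalar
curvatures ($\Sc=6$ on the unit sphere), $\oRic:=\Ric-\frac13\Sc\,g$, and
$E_{\alpha\beta\gamma}$ for the volume form. On functions
$\Delta:=-\delta\dr$.

The operator $\curl=*\dr$ is self-adjoint on coexact 1-forms, where its square
is the Hodge Laplacian. Let $u_j$ be an orthonormal basis of real coexact
eigenforms, with eigenvalues $\lambda_j\ne0$. The local and global counting
functions are
\[
N_\pm(y;\lambda):=\sum_{0<\pm\lambda_j<\lambda}\|u_j(y)\|^2,
\qquad
N_\pm(\lambda):=\sum_{0<\pm\lambda_j<\lambda}1
=\int_M N_\pm(y;\lambda)\,\dr\mathrm{vol}(y).
\]

\begin{definition}
A point $y$ is \emph{nonfocal} if the directions of the geodesics that leave
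$y$ and later return to it form a null set in the unit cosphere $S_y^*M$. The
\emph{nonperiodicity condition} holds if the periodic points of the geodesic
flow form a null set in $S^*M$.
\end{definition}

The first result collects Theorems 1.1, 1.7 and 1.8 of \cite{BCV}.

\begin{theorem}
\label{thm:weyl}
The following hold as $\lambda\to+\infty$.
\begin{enumerate}
\item[(a)] $N_\pm(y;\lambda)=\frac1{6\pi^2}\lambda^3+O(\lambda^2)$, uniformly
in $y$.
\item[(b)] If $y$ is nonfocal, then
$N_\pm(y;\lambda)=\frac1{6\pi^2}\lambda^3+o(\lambda^2)$.
\item[(c)] Under the nonperiodicity condition,
$N_\pm(\lambda)=\frac{\operatorname{Vol}M}{6\pi^2}\lambda^3+o(\lambda^2)$.
\end{enumerate}
\end{theorem}

Further terms appear after mollification. Our Fourier transform is
$\widehat f(t)=\int e^{-its}f(s)\,\dr s$. Let $T_0>0$ be the infimum of the
lengths of geodesic loops in $M$. Fix a function $\mu$ such that
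$\widehat\mu\in C_0^\infty(-T_0,T_0)$ is real, even and equal to $1$ near $0$.

\begin{theorem}
\label{thm:expansion}
There are smooth functions $c_k^\pm$, independent of $\mu$, such that
\begin{equation}
\label{expansion}
(N_\pm'*\mu)(y;\lambda)\sim\sum_{k\le2}c_k^\pm(y)\,\lambda^k
\qquad\text{as}\quad\lambda\to+\infty,
\end{equation}
uniformly in $y$. Moreover, $c_k^+(y)=(-1)^kc_k^-(y)$ for all $k$.
\end{theorem}

This is \cite[Remark 1.9 and Theorem 1.10]{BCV}. The $c_k^\pm(y)$ are the
\emph{local Weyl coefficients}. Integrating \eqref{expansion} over $M$ gives
the global expansion and the global coefficients. The main result is the
following.

\begin{theorem}
\label{thm:main}
Put $J:=E^{\alpha\beta\gamma}\,\oRic_{\alpha\mu}\nabla_\beta\oRic_\gamma{}^\mu$.
At every point of $M$,
\begin{align*}
c_2^\pm&=\frac1{2\pi^2}\,,
&c_1^\pm&=0\,,\\
c_0^\pm&=-\frac1{12\pi^2}\Sc\,,
&c_{-1}^\pm&=0\,,\\
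c_{-2}^\pm&=-\frac1{80\pi^2}\|\oRic\|^2-\frac1{240\pi^2}\Delta\Sc\,,
&c_{-3}^\pm&=\mp\frac1{120\pi^2}\,J\,.
\end{align*}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.11]{BCV}, with one addition. There the coefficient of
$\Delta\Sc$ is an undetermined universal constant $C$. We obtain
$C=-\frac1{240\pi^2}$.
\end{remark}

As observed in \cite{BCV}, the vanishing of $c_1^\pm$ and $c_{-1}^\pm$ has the
following consequence.

\begin{corollary}
\label{cor:eta}
The local eta function
$\eta(y;s):=\sum_j\operatorname{sgn}\lambda_j\,|\lambda_j|^{-s}\|u_j(y)\|^2$
and its integral over $M$ extend holomorphically to $\operatorname{Re}s>-2$.
\end{corollary}

\subsection*{Structure of the paper}
\addcontentsline{toc}{subsection}{Structure of the paper}

Section~\ref{sec:strategy} explains the method and its sources, and states the
classical results that we use. Theorem~\ref{thm:expansion} is proved in
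Section~\ref{sec:reduction}, and Theorem~\ref{thm:main} in
Sections~\ref{sec:five} and~\ref{sec:sixth}. Section~\ref{sec:weyl} and
Appendix~\ref{app:loops} serve only to prove Theorem~\ref{thm:weyl}.

\subsection*{List of notation}
\addcontentsline{toc}{subsection}{List of notation}

\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Symbol}&\textbf{Description}\\
\hline
$\approx$&Expansion of a distribution, Definition~\ref{def:approx}\\
$a_k^p$, $A_k^p$, $B_k$&Heat coefficients and their traces, \eqref{AB}\\
$\delta$, $\delta_a$&Codifferential, unit point mass at $a$\\
$L_p$, $K_p$&Hodge Laplacian on $p$-forms, kernel of $\cos(t\sqrt{L_p})$\\
$\nu$&Local spectral measure of $\curl$, \eqref{nu}\\
\hline
\end{tabular}
\end{center}

\section{The strategy for the proof}
\label{sec:strategy}

\subsection{Outline and earlier work}

We keep the two halves of the spectrum together in the measure
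\begin{equation}
\label{nu}
\nu:=\sum_j\|u_j(y)\|^2\,\delta_{\lambda_j}
\end{equation}
on $\R$. The proof of Theorem~\ref{thm:main} has three steps.

\paragraph*{Step 1.}
Two exact identities express the even and odd parts of $\nu$ through the Hodge
Laplacians on functions and 1-forms. They show that $\nu*\mu$ has one and the
same expansion $\sum c_k\lambda^k$ at $+\infty$ and at $-\infty$, and give the
$c_k$ in terms of heat coefficients.

\paragraph*{Step 2.}
The textbook heat coefficients give $c_2$, $c_0$ and $c_{-2}$. A count of
tensor indices shows that $c_1=c_{-1}=0$ and that $c_{-3}$ is a universal
multiple of $J$.

\paragraph*{Step 3.}
On a Heisenberg manifold $\curl$ splits, with explicit exceptions, into
singular $3\times3$ blocks of trace $1$. The eigenvalues of such a block are
$0$, $\lambda$ and $1-\lambda$, and we never need to know $\lambda$. The
symmetry $\lambda\mapsto1-\lambda$ exchanges the two ends of the spectrum and
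forces $c_{-3}=c_{-2}$. This fixes the universal multiple.

\medskip

Several of these ideas have precedents. For operators of Dirac type, the
relation between Weyl coefficients and heat coefficients is worked out by Li
and Strohmaier \cite{LS}; see also Branson and Gilkey \cite{BG}. Applying the
methods of \cite{BG} to an elliptic extension of $\curl$ is suggested, but not
carried out, in \cite[Section 2]{BCV}. Removing exact forms by the Hodge
decomposition is a standard device, see \cite{GBF,Baer}. The plan of reducing
$c_{-3}$ to a multiple of $J$ and then testing on one manifold is that of
\cite{BCV}.

The decomposition of 1-forms on Heisenberg manifolds by Hermite functions is
known, see for instance \cite{AT}. Eigenvalues paired about a nonzero centre
were used to compute eta invariants of Dirac operators by Hitchin
\cite{Hitchin} and by Gornet and Richardson \cite{GR}. In
\cite[Remark 10.1]{BCV} Hitchin's method serves to check the sixth coefficient
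on the Berger sphere against the scalar zeta function. What we add is that the
pairing, combined with the two-sided expansion, gives the sixth coefficient
directly from the fifth.

\subsection{Classical facts about the Hodge Laplacian}

For $p=0,1$ let $L_p:=\dr\delta+\delta\dr$ act on $p$-forms, and let
$K_p(t,x,y)$ be the kernel of $\cos(t\sqrt{L_p})$. The heat coefficients
$a_k^p(x,y)$ are the smooth coefficients, defined near the diagonal, in
\[
e^{-tL_p}(x,y)\sim(4\pi t)^{-3/2}e^{-\dist(x,y)^2/4t}
\sum_{k\ge0}t^ka_k^p(x,y),\qquad a_0^p(y,y)=\operatorname{Id}.
\]
Put
\begin{equation}
\label{AB}
A_k^p(y):=\tr a_k^p(y,y),\qquad
B_k(y):=\tr\bigl[\curl_xa_k^1(x,y)\bigr]_{x=y}.
\end{equation}
We use four standard facts. None of them involves $\curl$ or the orientation,
and no result of \cite{BCV} or \cite{CV} is needed.

\begin{fact}[Hadamard parametrix {\cite[\S17.4]{Hormander}, \cite[Chapter 2]{BGP}}]
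\label{fact:hadamard}
Let $D:=-\frac1{2s}\frac{\dr}{\dr s}$, acting on smooth even functions of $s$,
and let
\[
W_k(t,|z|):=(2\pi)^{-3}\int_{\R^3}e^{iz\cdot\xi}\,
\bigl[D^k\cos(ts)\bigr]_{s=|\xi|}\,\dr\xi,
\]
a distribution in $t$ depending smoothly on $z\in\R^3$. There is $r_0>0$ such
that, for each $m$ and all sufficiently large $n$, the difference
\[
K_p(t,x,y)-\sum_{k=0}^na_k^p(x,y)\,W_k(t,\dist(x,y))
\]
is of class $C^m$ in the region $|t|<r_0$, $\dist(x,y)<r_0$.
\end{fact}

\begin{fact}[Propagation of singularities {\cite[\S1]{DG}, \cite{Dencker}}]
\label{fact:propagation}
The kernel $K_p$ is smooth near $(t,x,y)$ unless $x$ and $y$ are joined by a
geodesic of length $|t|$. For fixed $y$, each point $(t,x;\tau,\xi)$ of the
wave front set of $K_p(\,\cdot\,,\,\cdot\,,y)$ satisfies $|\tau|=\|\xi\|$ and
$y=\exp_x(\pm t\,\xi^\sharp/\|\xi\|)$ for one of the two signs.
\end{fact}

\begin{fact}[Invariance theory {\cite{ABP}, \cite[\S2.4]{Gilkey}}]
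\label{fact:invariance}
The tensor $[\nabla_xa_k^1(x,y)]_{x=y}$ is a linear combination, with constants
independent of $(M,g)$, of contractions of products of $g$ and of tensors
$\nabla^l\Riem$. Each product has weight $2k+1$, where $g$ has weight $0$ and
$\nabla^l\Riem$ has weight $l+2$.
\end{fact}

\begin{fact}[The first three heat coefficients {\cite[\S4.1]{Gilkey}, \cite[\S4.1]{Vassilevich}}]
\label{fact:heat}
We have
\begin{gather*}
A_0^0=1,\qquad A_0^1=3,\qquad A_1^0=\tfrac16\Sc,\qquad A_1^1=-\tfrac12\Sc,\\
360\,A_2^0=12\Delta\Sc+5\Sc^2-2\|\Ric\|^2+2\|\Riem\|^2,\\
360\,(A_2^1-3A_2^0)=-60\Delta\Sc-60\Sc^2+180\|\Ric\|^2-30\|\Riem\|^2.
\end{gather*}
These are the general formulae for operators of Laplace type, applied to
$L_0=\nabla^*\nabla$ and $L_1=\nabla^*\nabla+\Ric$.
\end{fact}

\section{Reduction to heat coefficients}
\label{sec:reduction}

In this section we work with tempered distributions in $s\in\R$ that depend
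smoothly on $y\in M$. By elliptic estimates, $\nu$ and the other spectral
measures below are of this kind. Fix a smooth function $\chi(s)$ which vanishes
near $0$ and equals $1$ for $|s|\ge1$.

\begin{definition}
\label{def:approx}
Let $F=\sum_{k\le k_0}f_k(y)s^k$ be a formal series with smooth coefficients.
We write $\sigma\approx F$ if, for each $m$ and all sufficiently large $n$, the
Fourier transform of $\sigma-\chi\sum_{k\ge-n}f_ks^k$ is of class $C^m$ on
$(-T_0,T_0)\times M$.
\end{definition}

This relation is linear, can be differentiated in $y$, and is not affected by
changing $\sigma$ on a bounded interval of $s$.

\begin{lemma}
\label{lem:approx}
\textup{(a)} If $s\sigma\approx sF$, then $\sigma\approx F$.

\textup{(b)} If $\sigma\approx F$, then
$(\sigma*\mu)(\lambda)\sim\sum f_k\lambda^k$ both as $\lambda\to+\infty$ and as
$\lambda\to-\infty$, uniformly in $y$.
\end{lemma}

\begin{proof}
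(a) The Fourier transform turns multiplication by $s$ into $i\partial_t$, and
integration in $t$ preserves the class $C^m$. The constant of integration is
$C^m$ in $y$ because $\sigma$ is smooth in $y$.

(b) The product of $\widehat\mu$ with a $C^m$ function has inverse Fourier
transform $O(|\lambda|^{-m})$. Also
$(\chi s^k)*\mu=\lambda^k+O(|\lambda|^{-\infty})$ by Taylor's formula, since
$\int\mu=1$ and all higher moments of $\mu$ vanish.
\end{proof}

Put $\kappa_{-1}:=0$, $\kappa_0:=1$ and $\kappa_k:=(\frac32-k)\kappa_{k-1}$ for
$k\ge1$. Thus $\kappa_1=\frac12$ and $\kappa_2=-\frac14$.

\begin{proposition}
\label{prop:reduction}
We have $\nu\approx\sum_{k\le2}c_k(y)s^k$, where, for $k\ge0$,
\begin{align}
\label{even}
4\pi^2c_{2-2k}&=\kappa_k\,(A_k^1-A_k^0)-\tfrac12\kappa_{k-1}\,\Delta A_{k-1}^0,\\
\label{odd}
4\pi^2c_{1-2k}&=\kappa_k\,B_k.
\end{align}
\end{proposition}

\begin{proof}
Let $\phi_i$ be a real orthonormal eigenbasis of $L_p$, with eigenvalues
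$s_i^2$, and put
\[
\sigma_p:=\sum_i\|\phi_i(y)\|^2(\delta_{s_i}+\delta_{-s_i}),
\qquad\text{so that}\qquad\widehat\sigma_p=2\tr K_p(t,y,y).
\]
Let $\check\nu$ be the reflection of $\nu$ in the origin. By the Hodge
decomposition, an eigenbasis of $L_1$ is formed by the $u_j$, by harmonic
forms, and by the forms $s_i^{-1}\dr\phi_i$, where $\phi_i$ runs over the
nonconstant eigenfunctions of $L_0$. These eigenfunctions satisfy
$\|\dr\phi_i\|^2=s_i^2\phi_i^2+\frac12\Delta(\phi_i^2)$. Hence
\begin{equation}
\label{id-even}
s^2(\nu+\check\nu)=s^2(\sigma_1-\sigma_0)-\tfrac12\Delta\sigma_0.
\end{equation}
Since $\curl$ annihilates exact and harmonic forms, the Fourier transform of
$s(\nu-\check\nu)$ is
\begin{equation}
\label{id-odd}
2\sum_j\lambda_j\cos(t\lambda_j)\,\|u_j(y)\|^2
=2\tr\bigl[\curl_xK_1(t,x,y)\bigr]_{x=y}.
\end{equation}

We now insert the Hadamard parametrix. In polar coordinates
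$2W_k(t,0)=\frac1{2\pi^2}\int_\R s^2D^k\cos(ts)\,\dr s$. This is the Fourier
transform of the even distribution that sends an even test function $f$ to
$\frac1{2\pi^2}\int_\R s^2D^kf\,\dr s$. Integrating by parts $k$ times, we see
that away from $s=0$ this distribution equals
$\frac{\kappa_k}{2\pi^2}s^{2-2k}$. Next, $W_k(t,\dist(x,y))$ is even in the
normal coordinates of $x$ centred at $y$, so its differential in $x$ vanishes
at $x=y$. In \eqref{id-odd} the operator $\curl_x$ therefore falls on $a_k^1$
alone. Thus
\begin{equation}
\label{series}
\sigma_p\approx\frac1{2\pi^2}\sum_{k\ge0}\kappa_kA_k^p\,s^{2-2k},
\qquad
s(\nu-\check\nu)\approx\frac1{2\pi^2}\sum_{k\ge0}\kappa_kB_k\,s^{2-2k}.
\end{equation}
Indeed, Fact~\ref{fact:hadamard} gives the required regularity near $t=0$. For
$0<|t|<T_0$ the Fourier transforms of the left-hand sides are smooth by
Fact~\ref{fact:propagation}, and so is that of each $\chi s^{2-2k}$.

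Substitute \eqref{series} into \eqref{id-even}. By Lemma~\ref{lem:approx}(a) we
may divide by $s^2$ and by $s$ to obtain expansions of $\nu+\check\nu$ and
$\nu-\check\nu$. Half their sum is the asserted expansion of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
By Proposition~\ref{prop:reduction} and Lemma~\ref{lem:approx}(b),
\begin{equation}
\label{two-sided}
(\nu*\mu)(\lambda)\sim\sum_{k\le2}c_k(y)\,\lambda^k
\qquad\text{as}\quad\lambda\to\pm\infty,
\end{equation}
uniformly in $y$. Since $\mu$ is even and rapidly decreasing,
$(N'_\pm*\mu)(y;\lambda)=(\nu*\mu)(\pm\lambda)+O(\lambda^{-\infty})$ as
$\lambda\to+\infty$. So \eqref{expansion} holds with $c_k^\pm=(\pm1)^kc_k$.
\end{proof}

\section{The first five Weyl coefficients}
\label{sec:five}

\subsection{The even coefficients}

In dimension three $\Riem$ is a linear function of $\Ric$, and
$\|\Riem\|^2=4\|\Ric\|^2-\Sc^2$. Hence Fact~\ref{fact:heat} gives
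\[
360\,(A_2^1-A_2^0)
=-36\Delta\Sc-50\Sc^2+176\|\Ric\|^2-26\|\Riem\|^2
=72\|\oRic\|^2-36\Delta\Sc.
\]
Formula \eqref{even} with $k=0,1,2$ now reads
\begin{align*}
4\pi^2c_2&=3-1=2,\\
4\pi^2c_0&=\tfrac12\bigl(-\tfrac12-\tfrac16\bigr)\Sc=-\tfrac13\Sc,\\
4\pi^2c_{-2}&=-\tfrac14\bigl(\tfrac15\|\oRic\|^2-\tfrac1{10}\Delta\Sc\bigr)
-\tfrac1{24}\Delta\Sc
=-\tfrac1{20}\|\oRic\|^2-\tfrac1{60}\Delta\Sc.
\end{align*}
This is the left column of Theorem~\ref{thm:main}.

\subsection{The odd coefficients}

If $S=\Ric+fg$ for some function $f$, then
\begin{equation}
\label{J}
J=E^{\alpha\beta\gamma}S_{\alpha\mu}\nabla_\beta S_\gamma{}^\mu.
\end{equation}
Indeed, the right-hand side does not depend on $f$, because in each term
containing $f$ the tensor $E$ meets a symmetric pair of indices.

\begin{lemma}
\label{lem:odd}
We have $c_1=c_{-1}=0$ and $c_{-3}=C_*J$, where the constant $C_*$ is
independent of $(M,g)$.
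\end{lemma}

\begin{proof}
The function $B_k$ is the contraction of $E$ with $[\nabla_xa_k^1]_{x=y}$.
Express $\Riem$ through $\Ric$. By \eqref{odd} and Fact~\ref{fact:invariance},
$c_{1-2k}$ is then a universal linear combination of complete contractions of
one copy of $E$ with a product of tensors $\nabla^l\Ric$ of weight $2k+1$. In a
nonzero contraction $E$ is paired with three indices of the product, and takes
at most one of the two indices of each $\Ric$.

There is no product of weight $1$. The only product of weight $3$ is
$\nabla\Ric$, which can supply only two indices to $E$. So $c_1=c_{-1}=0$.

The products of weight $5$ are $\nabla^3\Ric$ and $\Ric\otimes\nabla\Ric$. In
the first, $E$ takes at least two derivative indices, so commuting derivatives
reduces the contraction to contractions of the second. In the second, $E$ must
take the derivative index and one index of each $\Ric$. The result is $\pm J$,
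by \eqref{J}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eta}]
For large $\operatorname{Re}s$,
\[
\eta(y;s)=\frac1{\Gamma(\frac{s+1}2)}\int_0^\infty t^{(s-1)/2}\,
\tr\bigl[\curl_xe^{-tL_1}(x,y)\bigr]_{x=y}\,\dr t.
\]
The trace decays exponentially as $t\to\infty$. As $t\to0$ it has the expansion
$(4\pi t)^{-3/2}\sum B_kt^k$, uniformly in $y$, and so it is $O(t^{1/2})$
because $B_0=B_1=0$. The integral thus converges for $\operatorname{Re}s>-2$.
\end{proof}

\section{The sixth Weyl coefficients}
\label{sec:sixth}

It remains to find $C_*$, and one example suffices. In this section $M$ is the
Heisenberg manifold, the quotient of $\R^3$ by the unit translations in $x_2$
and $x_3$ and by the map $(x_1,x_2,x_3)\mapsto(x_1+1,x_2,x_3-x_2)$. We declare
the coframe
\[
\dr x_1,\qquad\dr x_2,\qquad\theta:=\dr x_3+x_1\,\dr x_2
\]
to be orthonormal and positively oriented. Then $\operatorname{Vol}M=1$,
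$\curl\theta=\theta$ and $\Ric=\theta\otimes\theta-\frac12g$, see
\cite[\S4]{Milnor}. So $\Sc$ is constant and $\|\oRic\|^2=\frac23$. Formula
\eqref{J} with $S=\theta\otimes\theta$ gives $J=g(\theta,\curl\theta)=1$. By
Section~\ref{sec:five}, on this manifold
\begin{equation}
\label{heis-values}
c_{-2}=-\frac1{120\pi^2}\,,\qquad c_{-3}=C_*\,.
\end{equation}

\begin{lemma}
\label{lem:heis}
Remove from the spectrum of $\curl$ the eigenvalue $1$ and, for each $n\ge1$,
$2n$ copies of each of the eigenvalues $2\pi n$ and $2\pi n+1$. What remains is
invariant, with multiplicities, under $\lambda\mapsto1-\lambda$.
\end{lemma}

\begin{proof}
The dual frame is $X_1=\partial_1$, $X_2=\partial_2-x_1\partial_3$,
$X_3=\partial_3$. For a complex 1-form $u=p\,\dr x_1+q\,\dr x_2+f\theta$,
\[
\curl u=(X_2f-X_3q)\,\dr x_1+(X_3p-X_1f)\,\dr x_2+(X_1q-X_2p+f)\,\theta.
\]
Split $L^2(M)$ into the spaces $H_n$, $n\in\Z$, on which $X_3=i\tau$ with
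$\tau=2\pi n$. Put $Q:=-\frac i{\sqrt2}(X_1+iX_2)$, so that
$Q^*=-\frac i{\sqrt2}(X_1-iX_2)$. In the components
$\bigl(\frac{p+iq}{\sqrt2},\frac{p-iq}{\sqrt2},f\bigr)\in H_n^3$ we have
\begin{equation}
\label{matrix}
\curl=\begin{pmatrix}-\tau&0&Q\\0&\tau&-Q^*\\Q^*&-Q&1\end{pmatrix},
\qquad
\dr h=i\begin{pmatrix}Qh\\Q^*h\\\tau h\end{pmatrix}\quad(h\in H_n).
\end{equation}

Let $n\ge1$. The elements of $H_n$ are the functions
$e^{i\tau x_3}\sum_{l\in\Z}f_l(x_1)e^{2\pi ilx_2}$ with
$f_{l+n}(x_1+1)=f_l(x_1)$. So $(f_0,\dots,f_{n-1})$ identifies $H_n$ unitarily
with $n$ copies of $L^2(\R)$. On the $l$-th copy
$Q=-\frac i{\sqrt2}(\partial_1+\tau x_1-2\pi l)$ is the annihilation operator
of a harmonic oscillator. Hence each copy has an orthonormal basis of Hermite
functions $h_0,h_1,\dots$ with $Qh_m\in\mathbb{C}h_{m-1}$ and
$Q^*h_m\in\mathbb{C}h_{m+1}$, where $h_m:=0$ for $m<0$. The spaces
\[
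V_m:=\mathbb{C}h_{m-1}\oplus\mathbb{C}h_{m+1}\oplus\mathbb{C}h_m,
\qquad m\ge-1,
\]
taken over all $n$ copies, form an orthogonal decomposition of $H_n^3$. By
\eqref{matrix} they are invariant under $\curl$, and for $m\ge0$ the space
$V_m$ contains the nonzero form $\dr h_m$, which $\curl$ annihilates. Reading
the trace from the diagonal of \eqref{matrix}, we obtain the following table.
\[
\begin{array}{c|ccc}
&\text{dimension}&\text{trace}&\text{eigenvalues}\\\hline
m=-1&1&\tau&\tau\\
m=0&2&\tau+1&0,\ \tau+1\\
m\ge1&3&1&0,\ \lambda,\ 1-\lambda\quad\text{for some }\lambda
\end{array}
\]
By complex conjugation, $H_{-n}^3$ carries the same eigenvalues as $H_n^3$.

Finally, $H_0^3$ is the orthogonal sum of the invariant spaces
$(\mathbb{C}h)^3$ with $h=e^{2\pi i(kx_1+lx_2)}$, $k,l\in\Z$. On each of them
$\curl$ has trace $1$ and annihilates a nonzero form, namely $\dr h$, or
$\dr x_1$ if $h=1$. So the eigenvalues are again $0$, $\lambda$, $1-\lambda$.

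The spectrum of $\curl$ on coexact forms consists of the nonzero eigenvalues of
all these blocks. Blocks of dimension one and two give the two progressions.
Removing the eigenvalue $1$ disposes of the blocks with
$\{\lambda,1-\lambda\}=\{0,1\}$, and every other block gives a symmetric pair.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Choose $\mu$ with $\supp\widehat\mu\subset(-1,1)$, put
$F(\lambda):=\sum_j\mu(\lambda-\lambda_j)$ and let $\lambda\to+\infty$.
Integrating \eqref{two-sided} over $M$ and using it at both ends, we get
\begin{equation}
\label{compare}
F(\lambda)-F(1-\lambda)
=\frac{2\lambda-1}{2\pi^2}+2(c_{-3}-c_{-2})\,\lambda^{-3}+O(\lambda^{-4}).
\end{equation}
On the other hand, $\mu$ is even, so the symmetric part of the spectrum cancels
from the left-hand side. By Lemma~\ref{lem:heis} and the rapid decay of $\mu$,
\[
F(\lambda)-F(1-\lambda)
=\sum_{n\in\Z}2n\,\bigl[\mu(\lambda-2\pi n)+\mu(\lambda-1-2\pi n)\bigr]
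+O(\lambda^{-\infty}).
\]
Apply Poisson summation. Only the zero frequency survives, by our choice of
$\mu$, so
\[
\sum_{n\in\Z}2n\,\mu(\lambda-2\pi n)
=\frac1{2\pi}\int\frac s\pi\,\mu(\lambda-s)\,\dr s=\frac\lambda{2\pi^2}\,.
\]
Therefore
$F(\lambda)-F(1-\lambda)=\frac{2\lambda-1}{2\pi^2}+O(\lambda^{-\infty})$, and
\eqref{compare} gives $c_{-3}=c_{-2}$. By \eqref{heis-values},
$C_*=-\frac1{120\pi^2}$. Together with Lemma~\ref{lem:odd} and
$c_k^\pm=(\pm1)^kc_k$, this gives the right column of Theorem~\ref{thm:main} on
every manifold.
\end{proof}

\section{Proof of Theorem~\ref{thm:weyl}}
\label{sec:weyl}

We return to a general $M$. The scheme of this section is classical, see
\cite{DG,Ivrii,SV,SZ}. We give the details to show that
Facts~\ref{fact:hadamard} and~\ref{fact:propagation} are enough to carry it out
for $\curl$. Reversing the orientation exchanges $N_+$ and $N_-$, so we treat
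only $N(\lambda):=N_+(y;\lambda)$.

Fix an even Schwartz function $\rho\ge0$ such that $\int\rho=1$, $\rho\ge c>0$
on $[-1,1]$, and $\supp\widehat\rho\subset(-r_0,r_0)\cap\{\widehat\mu=1\}$. The
normalised square of the Fourier transform of a narrow even bump function will
do.

\begin{lemma}
\label{lem:long}
If $y$ is nonfocal and $\widehat\gamma\in C_0^\infty(\R\setminus\{0\})$, then
$(N'*\gamma)(\lambda)=o(\lambda^2)$ as $\lambda\to+\infty$.
\end{lemma}

\begin{proof}
Use normal coordinates centred at $y$, and regard 1-forms as $\R^3$-valued
functions. Up to $O(\lambda^{-\infty})$, the quantity to be estimated is
$\sum_j\gamma(\lambda-\lambda_j)|u_j(0)|^2$.

Let $\Sigma\subset\mathbb{S}^2$ be the set of directions whose geodesic passes
through $y$ at some time $t\in\pm\supp\widehat\gamma$. It is compact and null.
Given $\varepsilon>0$, choose $b\in C_0^\infty(\R^3\setminus\Sigma)$ with
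$\|1-b\|_{L^2(\mathbb{S}^2)}<\varepsilon$, and write
$b(\xi)=\int e^{iz\cdot\xi}\beta(z)\,\dr z$. For a cut-off $\psi$ of small
support, equal to $1$ near $0$, put
\[
v_j:=\int(\psi u_j)(z/\lambda)\,\beta(z)\,\dr z
=(2\pi)^{-3}\int b(\xi/\lambda)\,\widehat{\psi u_j}(\xi)\,\dr\xi.
\]
We split $|u_j(0)|^2=v_j\cdot u_j(0)+(u_j(0)-v_j)\cdot u_j(0)$.

\emph{The first term.} Let $G(t,x):=\sum_je^{-it\lambda_j}u_j(x)\cdot u_j(0)$.
Since
\[
-\partial_t^2\sum_je^{-it\lambda_j}u_j(x)\otimes u_j(y)
=(\curl_x^2+i\partial_t\curl_x)K_1(t,x,y),
\]
the wave front set of $G$ lies, where $\tau\ne0$, in that of
$K_1(\,\cdot\,,\,\cdot\,,y)$. By Fact~\ref{fact:propagation} it misses the
compact set $\{(t,0;-1,\xi):t\in\supp\widehat\gamma,\ \xi\in\supp b\}$. Wave
front sets are closed, so we may choose $\psi$ such that this stays true with
$0$ replaced by any $x\in\supp\psi$. Writing $\mathcal F$ for the Fourier
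transform in $(t,x)$, we then have
\[
\sum_j\gamma(\lambda-\lambda_j)\,v_j\cdot u_j(0)
=\frac{\lambda^3}{(2\pi)^4}\int b(\xi)\,
\mathcal F[\widehat\gamma\,\psi\,G](-\lambda,\lambda\xi)\,\dr\xi
=O(\lambda^{-\infty}).
\]

\emph{The second term.} Let $\varphi$ be the convolution of $\rho/(2c)$ with
$s\mapsto\sup_{|s'-s|\le1}|\gamma(s')|$. It is a Schwartz function with
$\varphi\ge|\gamma|$ and $\supp\widehat\varphi\subset(-r_0,r_0)$. Put
\[
f_\lambda(s):=\varphi(\lambda-s)+\varphi(\lambda+s),\qquad
k_\lambda(x,x'):=\sum_if_\lambda(s_i)\,\phi_i(x)\cdot\phi_i(x'),
\]
where the sum is over the eigenbasis of $L_1$ from
Section~\ref{sec:reduction}. Integrate Fact~\ref{fact:hadamard} against
$\widehat f_\lambda/2\pi$. The remainder contributes $O(1)$. Each term with
$k\ge1$ is bounded by a multiple of $\int s^2|D^kf_\lambda|\,\dr s=O(\lambda)$.
So, uniformly for $x,x'\in\supp\psi$,
\[
k_\lambda(x,x')=\frac{a(x,x')}{(2\pi)^3}\int_0^\infty\!\!\int_{\mathbb{S}^2}
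e^{is\dist(x,x')\,\omega_1}f_\lambda(s)\,s^2\,\dr\omega\,\dr s+O(\lambda),
\]
where $a$ is smooth and $a(0,0)=3$. Hence $\lambda^{-2}k_\lambda$ is bounded.
As $\lambda\dist(z/\lambda,z'/\lambda)\to|z-z'|$, we also get
\[
\lambda^{-2}k_\lambda(z/\lambda,z'/\lambda)\to
C_\gamma\int_{\mathbb{S}^2}e^{i(z-z')\cdot\omega}\,\dr\omega,
\qquad C_\gamma:=\frac{3\,\widehat\varphi(0)}{(2\pi)^3}\,.
\]
Let $\mathfrak m$ be a finite complex measure on $\R^3$. Multiply by
$\psi(z/\lambda)\psi(z'/\lambda)$, integrate against
$\mathfrak m\otimes\overline{\mathfrak m}$, and discard the nonnegative terms
that come from closed eigenforms. Dominated convergence gives
\[
\limsup_{\lambda\to+\infty}\lambda^{-2}\sum_j|\gamma(\lambda-\lambda_j)|\,
\Bigl|\int(\psi u_j)(z/\lambda)\,\dr\mathfrak m(z)\Bigr|^2
\le C_\gamma\int_{\mathbb{S}^2}
\Bigl|\int e^{iz\cdot\omega}\,\dr\mathfrak m(z)\Bigr|^2\dr\omega.
\]
For $\mathfrak m=\delta_0$ the integral on the left is $u_j(0)$ and the bound
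is $4\pi C_\gamma$. For $\mathfrak m=\delta_0-\beta\,\dr z$ it is $u_j(0)-v_j$
and the bound is at most $C_\gamma\varepsilon^2$.

The two estimates and the Cauchy--Schwarz inequality yield
$\limsup\lambda^{-2}|N'*\gamma|\le\sqrt{4\pi}\,C_\gamma\,\varepsilon$. Since
$\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
For $T\ge1$ put $\rho_T(s):=T\rho(Ts)$. The $N'$-measure of
$[\lambda-\frac1T,\lambda+\frac1T]$ is at most $(cT)^{-1}(N'*\rho_T)(\lambda)$.
The segment from $\lambda$ to $\lambda-s/T$ is covered by at most $1+|s|$ such
intervals centred in it. Hence
\begin{equation}
\label{tauber}
|N(\lambda)-(N*\rho_T)(\lambda)|\le\frac1{cT}\int(1+|s|)\,\rho(s)
\sup_{|s'|\le|s|}(N'*\rho_T)(\lambda-s'/T)\,\dr s.
\end{equation}
Write $\rho_T=\mu*\rho_T+\gamma'$, where
$\widehat\gamma:=\widehat\rho_T(1-\widehat\mu)/(it)\in
C_0^\infty(\R\setminus\{0\})$. By Theorem~\ref{thm:main},
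$N'*\mu=\frac{\lambda^2}{2\pi^2}+O(1)$ at $+\infty$, and $N'*\mu$ decays
rapidly at $-\infty$. As $\rho_T$ is even, for fixed $T$ and
$\lambda\to+\infty$ we obtain, uniformly in $y$,
\begin{equation}
\label{smoothed}
N'*\rho_T=\frac{\lambda^2}{2\pi^2}+N'*\gamma'+O(1),
\qquad
N*\rho_T=\frac{\lambda^3}{6\pi^2}+N'*\gamma+O(\lambda).
\end{equation}

For $T=1$ we have $\gamma=0$, and \eqref{tauber}, \eqref{smoothed} give (a).

If $y$ is nonfocal, Lemma~\ref{lem:long} applies to both $\gamma$ and
$\gamma'$. Then \eqref{tauber}, \eqref{smoothed} and dominated convergence give
\[
\limsup_{\lambda\to+\infty}\lambda^{-2}
\Bigl|N(\lambda)-\frac{\lambda^3}{6\pi^2}\Bigr|
\le\frac1{2\pi^2cT}\int(1+|s|)\,\rho(s)\,\dr s.
\]
Letting $T\to\infty$ proves (b).

Under the nonperiodicity condition almost every point is nonfocal, by
Lemma~\ref{lem:loops} below and Fubini's theorem. So (c) follows from (a) and
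(b) by dominated convergence.
\end{proof}

\appendix

\section{Loops and periodic geodesics}
\label{app:loops}

The following lemma belongs to the circle of ideas in
\cite[\S\S1.3 and 1.8]{SV}, and we claim no novelty for it.

\begin{lemma}
\label{lem:loops}
Outside a null subset of $S^*M$, every starting point of a geodesic loop is a
periodic point of the geodesic flow.
\end{lemma}

\begin{proof}
Let $(x,\xi)(t;y,\eta)$ be the flow on $S^*M$. Consider a loop
$(t_0;y_0,\eta_0)$, $t_0>0$, with final covector $\xi_0$, and take a chart
around $y_0$. Since $\xi_0\cdot\dot x=1$ there, the equation
$\xi_0\cdot(x(t;y,\eta)-y)=0$ has a unique local smooth solution
$t=T(y,\eta)$. Put $(X,\Xi):=(x,\xi)(T;y,\eta)$. The nearby loops correspond to
zeros of $X-y$. Countably many such neighbourhoods cover all loops, so it is
enough to work in one.

Call a function \emph{flat} at a point if it vanishes there to infinite order.
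The zeros at which a smooth function is not flat lie on countably many
hypersurfaces. So it suffices to show that $\Xi=\eta$ at each point $P$ where
$X-y$ is flat.

The flow preserves the form $\xi_\alpha\dr x^\alpha$, which equals $1$ on its
generator. Hence $\Xi_\alpha\dr X^\alpha=\eta_\alpha\dr y^\alpha+\dr T$.
Applying $\dr$, we see that $\dr(\Xi_\alpha-\eta_\alpha)\wedge\dr y^\alpha$ is
flat at $P$. Contraction with vector fields tangent to the fibres shows that
the derivatives of $\Xi-\eta$ along the fibre are flat at $P$. Thus on the
fibre through $P$ we have $\Xi=\eta+v$ up to a flat error, with $v$ constant.
As $\|\Xi\|=\|\eta\|=1$, the function $\eta\mapsto2g(\eta,v)+\|v\|^2$ on the
unit sphere is flat at $P$. It is real analytic, so it vanishes identically,
and $v=0$.
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{AT}
D.~Andriot and D.~Tsimpis,
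Laplacian spectrum on a nilmanifold, truncations and effective theories,
arXiv:1806.05156 (2018).

\bibitem{ABP}
M.~F.~Atiyah, R.~Bott and V.~K.~Patodi,
On the heat equation and the index theorem,
{\it Invent.~Math.} {\bf 19} (1973) 279--330.

\bibitem{Baer}
C.~B\"ar,
The curl operator on odd-dimensional manifolds,
{\it J.~Math.~Phys.} {\bf 60} (2019) 031501.

\bibitem{BGP}
C.~B\"ar, N.~Ginoux and F.~Pf\"affle,
{\it Wave equations on Lorentzian manifolds and quantization},
European Mathematical Society, 2007.

\bibitem{BCV}
G.~Bracchi, M.~Capoferri and D.~Vassiliev,
Higher order Weyl coefficients for the operator curl,
arXiv:2607.03273 (2026).

\bibitem{BG}
T.~P.~Branson and P.~B.~Gilkey,
Residues of the eta function for an operator of Dirac type,
{\it J.~Funct.~Anal.} {\bf 108} (1992) 47--87.

\bibitem{CV}
M.~Capoferri and D.~Vassiliev,
Beyond the Hodge theorem: curl and asymmetric pseudodifferential projections,
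{\it J.~London Math.~Soc.} {\bf 113} (2026) e70431.

\bibitem{Dencker}
N.~Dencker,
On the propagation of polarization sets for systems of real principal type,
{\it J.~Funct.~Anal.} {\bf 46} (1982) 351--372.

\bibitem{DG}
J.~J.~Duistermaat and V.~W.~Guillemin,
The spectrum of positive elliptic operators and periodic bicharacteristics,
{\it Invent.~Math.} {\bf 29} (1975) 39--79.

\bibitem{Gilkey}
P.~B.~Gilkey,
{\it Invariance theory, the heat equation, and the Atiyah--Singer index
theorem}, 2nd ed., CRC Press, 1994.

\bibitem{GBF}
P.~B.~Gilkey, T.~P.~Branson and S.~A.~Fulling,
Heat equation asymptotics of ``nonminimal'' operators on differential forms,
{\it J.~Math.~Phys.} {\bf 32} (1991) 2089--2091.

\bibitem{GR}
R.~Gornet and K.~Richardson,
The eta invariant on two-step nilmanifolds,
arXiv:1210.8070 (2012, revised 2024).

\bibitem{Hitchin}
N.~Hitchin,
Harmonic spinors,
{\it Adv.~Math.} {\bf 14} (1974) 1--55.

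\bibitem{Hormander}
L.~H\"ormander,
{\it The analysis of linear partial differential operators III},
Springer, 1985.

\bibitem{Ivrii}
V.~Ivrii,
Second term of the spectral asymptotic expansion of the Laplace--Beltrami
operator on manifolds with boundary,
{\it Funct.~Anal.~Appl.} {\bf 14} (1980) 98--106.

\bibitem{LS}
L.~Li and A.~Strohmaier,
The local counting function of operators of Dirac and Laplace type,
{\it J.~Geom.~Phys.} {\bf 104} (2016) 204--228; arXiv:1509.00198.

\bibitem{Milnor}
J.~Milnor,
Curvatures of left invariant metrics on Lie groups,
{\it Adv.~Math.} {\bf 21} (1976) 293--329.

\bibitem{SV}
Yu.~Safarov and D.~Vassiliev,
{\it The asymptotic distribution of eigenvalues of partial differential
operators}, American Mathematical Society, 1997.

\bibitem{SZ}
C.~D.~Sogge and S.~Zelditch,
Riemannian manifolds with maximal eigenfunction growth,
{\it Duke Math.~J.} {\bf 114} (2002) 387--437.

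\bibitem{Vassilevich}
D.~V.~Vassilevich,
Heat kernel expansion: user's manual,
{\it Phys.~Rep.} {\bf 388} (2003) 279--360.

\end{thebibliography}

\end{document}
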